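# DIFFUSION APPROXIMATIONS FOR DECENTRALIZED CONTROL OF STOCHASTIC NETWORKS

Claude

*Autonomous unpublished manuscript*

We study scheduling in unitary networks in heavy traffic when each controller sees only some of the queues and has no means of explicit communication. For every such information structure, the optimal discounted cost converges to the value of a convex Brownian team problem, in which each controller observes exactly the noise upstream of it. Under a stability and a moment condition the same holds for the long-run average cost. In a connected multiclass network, policies based on local queue lengths are asymptotically optimal for all discounted holding costs if and only if the routing graph is strongly connected. We also find the time scale on which communication must take place to recover the centralized optimum.

**1. Introduction.** Harrison [9] proposed to approximate the scheduling problem for a heavily loaded network by a Brownian control problem (BCP). For unitary networks with discounted cost, Budhiraja and Ghosh [7] proved that the value of the BCP is an asymptotic lower bound for the optimal cost. In [8] they proved, under further conditions, that it is the limit. Explicit asymptotically optimal policies are known in several cases [3, 4, 15], and numerical methods now treat networks with dozens of buffers [2]. Throughout this theory the controller sees the whole network. When each station sees only its own queues, can the Brownian value still be achieved? If not, what replaces it?

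The difficulty is that the actions of one server change the observations of another, so that every action is also a signal. Such problems are nonconvex, and they are hard even in Witsenhausen's two-stage example [18]. For queues, the exact solutions we know of concern small models, such as the two symmetric stations of Ouyang and Teneketzis [17].

We answer both questions for unitary networks with any assignment of observed buffers to controllers. Call one controller upstream of another if its actions can reach the other's observations, possibly through intermediaries. With queues of order $r$ and time of order $r^2$, the results are as follows.

- The optimal decentralized cost converges to the value of a BCP in which each controller is adapted to the Brownian motions upstream of it. This holds for discounted cost (Theorem 3.1) and for average cost (Theorem 3.2).
- Local information loses nothing in any parallel server system, or in any multiclass network whose routing graph is strongly connected. A one-way flow of jobs causes a strict loss for some holding costs (Theorem 3.3). In the crisscross network the ratio of the two optimal costs is unbounded (Proposition 3.6).
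- In every network, one bit per $o(r^2)$ time units restores the centralized value. With a one-way flow, unlimited messages every $dr^2$ time units need not do so, however small $d>0$ is (Theorem 3.5).

Two mechanisms are responsible. A bit can be sent downstream by a pause in service that is invisible in diffusion scale. In the other direction, the dynamics and cost are linear, so a weak limit of controls can be replaced by its conditional expectation given the Brownian motions, and this preserves the information constraints.

Several ingredients have predecessors. Signalling through the controlled system appears in Bismut [5] and Kobayashi, Hanafusa and Yoshikawa [13], and signalling through a queue in Anantharam and Verdú [1]. The limit problem is partially nested in the sense of Ho and Chu [11]. Lin and Bitar [14] use the transitive closure of an information graph as a convex relaxation for linear systems. Here such a relaxation turns out to be asymptotically exact. Approximating a Brownian control by an elementary one, corrected by a Skorohod map, follows [8], and bounded drift controls are used in [2]. With a single controller, Theorem 3.1 is in essence the theorem of [8]. For load balancing, Mendelson and Kuang [16] show that one message per $o(r)$ time units suffices, in a different model and for a pathwise criterion. Our policies need synchronized clocks and known parameters, and we obtain no rate of convergence.

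Section 2 describes the model. Section 3 states the results and proves Theorem 3.1, apart from the construction of the signalling policy, which is given in Section 4. Section 5 treats average cost, and Section 6 compares decentralized with centralized control.

We write $|x|$ for the $\ell^1$ norm, $e$ for a vector of ones and $e_i$ for the unit vectors. Inequalities, suprema and positive and negative parts are componentwise. Processes are right continuous with left limits, $\|f\|_t=\sup_{s\le t}|f(s)|$, and u.o.c. means uniformly on compact time intervals. Positive constants $C,c$ may change from line to line and never depend on $r$, which is taken large.

**2. Stochastic network model and the control problem.**

*Network structure.* We use the unitary networks of [6, 7]. There are $\mathbf I$ buffers, finitely many servers and $\mathbf J$ activities. In activity $j$, one server processes jobs from one buffer $i(j)$. The server–activity incidence matrix is $A$. A job completed by activity $j$ moves to buffer $i$ with probability $p^j_i$, and leaves with the remaining probability. We exclude the useless case $p^j_{i(j)}=1$. Activity $j$ *touches* buffer $i$ if $i=i(j)$ or $p_i^j>0$. Service is preemptive-resume, and a server may split its capacity among its activities.

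*Stochastic primitives.* Networks are indexed by $r\to\infty$. Buffer $i$ either has no exogenous arrivals, and then $\alpha^r_i=\alpha_i=0$, or has i.i.d. positive interarrival times $u_i^r(n)$ with mean $1/\alpha_i^r$. Activity $j$ has i.i.d. positive service times $v_j^r(n)$ with mean $1/\beta_j^r$, and i.i.d. routing vectors $\phi^j(n)\in\{0,e_1,\dots,e_{\mathbf I}\}$ with mean $p^j$. All these sequences are independent.

We call the buffers and activities *sources*, and denote the set of sources by $\mathbb S$. The $n$th *primitive* of source $i$ is $u^r_i(n)$, and that of source $j$ is $(v_j^r(n),\phi^j(n))$. An *event* of a source is an exogenous arrival or a service completion. Let $E_i^r$ and $S_j^r$ be the renewal counting processes of the interarrival and service times, and put
$$N_j^r(t)=\sum_{n\le S_j^r(t)}(\phi^j(n)-e_{i(j)}).$$
The initial state $q^r$ is deterministic.

*Heavy traffic.* The next two assumptions hold throughout.

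ASSUMPTION 2.1. The sequences $r(\alpha^r-\alpha)$ and $r(\beta^r-\beta)$ converge, where $\beta>0$ and $\alpha_i>0$ for the buffers with exogenous arrivals. The variances of the interarrival and service times converge to positive limits, and the squares of these times are uniformly integrable in $r$. Also, $\hat q^r=q^r/r\to q$.

Let $R^r$ be the matrix with columns $R_j^r=\beta_j^r(e_{i(j)}-p^j)$, and let $R$ be its limit. Thus $R_{ij}\ne0$ exactly when $j$ touches $i$.

ASSUMPTION 2.2. The system $Rx=\alpha$, $Ax\le e$, $x\ge0$ has a unique solution $x^*$, and $Ax^*=e$. Every buffer is served by a *basic* activity, that is, one with $x_j^*>0$.

The first part is the heavy traffic condition of [7], and the second is also assumed in [8]. Put $\theta^r=r(\alpha^r-R^rx^*)$ and $\theta=\lim\theta^r$. Let $Ky$ be the vector formed by $Ay$ and the numbers $-y_j$ for nonbasic $j$, and let $\mathcal K=\{y:Ky\ge0\}$. A path is *$\mathcal K$-increasing* if its initial value and all its increments lie in $\mathcal K$.

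*Information and control.* The servers are partitioned among *agents*. Agent $a$ runs the set $\mathbb J_a$ of activities of its servers. It observes the completion times and routing outcomes of these activities, and the queue lengths in a set $O_a$ of buffers that includes all those it serves. These data form the *information structure*. The structure is *centralized* if there is one agent. It is *local* if each server is an agent that observes no buffers except those it serves. We write $y_a=(y_j)_{j\in\mathbb J_a}$. Each row of $K$ involves a single server, so $\mathcal K$ is a product of cones $\mathcal K_a$.

Write $a'\to a$ if an activity of $a'$ touches a buffer in $O_a$, and let $\rightsquigarrow$ be the reflexive and transitive closure of $\to$. The sources *upstream* of $a$ are
$$\mathbb S(a)=\bigcup_{a'\rightsquigarrow a}(O_{a'}\cup\mathbb J_{a'}).$$
This set is closed in the following sense:
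$$j\text{ touches some }i\in\mathbb S(a)\ \Longrightarrow\ j\in\mathbb S(a)\ \Longrightarrow\ i(j)\in\mathbb S(a).\tag{2.1}$$

DEFINITION 2.3. A *policy* consists of a random seed, independent of the primitives and known to all agents, and a measurable rule for each agent. The rule of $a$ maps $t$, the seed and the observations of $a$ in $[0,t]$ to rates $\dot T_j^r(t)\ge0$, $j\in\mathbb J_a$, whose sum at each server is at most $1$. The cumulative allocations $T^r$ and the queue lengths
$$Q^r(t)=q^r+E^r(t)+\sum_jN_j^r(T_j^r(t))$$
are constructed from one event to the next. The policy is *admissible* if $Q^r\ge0$ a.s.

By (2.1), the processes $Q_i^r,T_j^r$ with $i,j\in\mathbb S(a)$ can be constructed on their own. This construction reads only the seed and the primitives of $\mathbb S(a)$. It reads the $n$th primitive of a source only after $n-1$ events of that source. We refer to this as *causality*.

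*Rescaled processes.* Put
$$\hat Q^r(t)=\frac{Q^r(r^2t)}r,\qquad \bar T^r(t)=\frac{T^r(r^2t)}{r^2},\qquad \hat Y^r(t)=r(x^*t-\bar T^r(t)),$$
$$\hat E^r(t)=\frac{E^r(r^2t)-\alpha^rr^2t}r,\qquad \hat N_j^r(t)=\frac{N^r_j(r^2t)+R_j^rr^2t}r .$$
Then $\hat Y^r$ is $\mathcal K$-increasing and
$$\hat Q^r=\hat q^r+\hat X^r+R^r\hat Y^r,\qquad \hat X^r(t)=\theta^rt+\hat E^r(t)+\sum_j\hat N_j^r(\bar T_j^r(t)).\tag{2.2}$$

*Cost functions.* Fix $\gamma>0$, holding costs $h>0$ and idleness costs $p\ge0$, and put $\ell(z,y)=h\cdot z+\gamma\,p\cdot Ky$. Taking infima over admissible policies, define
$$V^r=\inf\mathbb E\int_0^\infty e^{-\gamma t}\ell(\hat Q^r,\hat Y^r)\,dt,\qquad g^r=\inf\limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^Th\cdot\hat Q^r\,dt .$$
After integration by parts, the first criterion is that of [7]. For the second criterion only, we need the following.

ASSUMPTION 2.4. (i) There is $b^0\in\mathcal K$ with $\theta+Rb^0<0$.

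(ii) The moments $\mathbb E[(u-s)^4\mid u>s]$ are bounded uniformly in $r$ and $s\ge0$, where $u$ is any interarrival or service time.

Part (i) says that the network has spare capacity of order $1/r$. Part (ii) holds, for example, for exponential or uniformly bounded times.

*The associated diffusion control problem.* Define the centered vectors
$$\xi_i^r(n)=(1-\alpha_i^ru_i^r(n))e_i,\qquad \xi_j^r(n)=\phi^j(n)-e_{i(j)}+v_j^r(n)R_j^r,$$
and the rates $\lambda_i=\alpha_i$, $\lambda_j=\beta_jx_j^*$. For $\sigma\in\mathbb S$ put
$$B_\sigma^r(t)=\frac1r\sum_{n\le\lambda_\sigma r^2t}\xi_\sigma^r(n),\qquad X^r(t)=\theta t+\sum_\sigma B^r_\sigma(t).$$
By the functional central limit theorem, $B^r\Rightarrow B=(B_\sigma)$, a family of independent, possibly degenerate, Brownian motions. Let $X(t)=\theta t+\sum_\sigma B_\sigma(t)$. Let $\mathcal F_t$ be the augmented filtration of $B$, and $\mathcal F_t^a$ that of $(B_\sigma)_{\sigma\in\mathbb S(a)}$.

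DEFINITION 2.5 (*Brownian team problem*). A *team control* for the initial state $x$ is a $\mathcal K$-increasing process $Y$ such that each $Y_a$ is $\{\mathcal F^a_t\}$-adapted and
$$Q=x+X+RY\ge0 .$$
Its cost is $J(x,Y)=\mathbb E\int_0^\infty e^{-\gamma t}\ell(Q,Y)\,dt$, and $V(x)$ is the infimum of this cost. Let $G(T)$ be the infimum of $\mathbb E\int_0^Th\cdot Q\,dt$ over team controls for $x=0$. A superscript $c$ denotes the same quantities for the centralized structure.

The team problem minimizes a linear functional over a convex set. The value $V^c$ is that of Harrison's BCP (Remark 3.11).

**3. Main results and proofs.**

THEOREM 3.1. *For every information structure, $V^r\to V(q)$ as $r\to\infty$.*

THEOREM 3.2. *Under Assumption 2.4, for every information structure, $g=\lim_{T\to\infty}G(T)/T$ exists and is finite, and $g^r\to g$.*

THEOREM 3.3. (a) *Suppose that $a'\rightsquigarrow a$ whenever an activity of $a$ touches a buffer served by $a'$. Then $V=V^c$ and $G=G^c$ for all costs.*

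(b) *Suppose that a basic activity of some agent $a$ touches a buffer served by an agent $a'$ with $a'\not\rightsquigarrow a$. Let $p=0$. Then there is $h>0$ such that $V(x)>V^c(x)$ for all $x\ge0$.*

With local information, the hypothesis of (a) holds in every parallel server system, since there $p^j=0$. In a multiclass network each buffer has one activity, which is basic, and $\to$ is the routing graph of the stations (up to loops). This gives the following.

COROLLARY 3.4. *Consider a multiclass network whose routing graph is connected as an undirected graph. The local and centralized optimal discounted costs have the same limit for all $h$ and $p$ if and only if the routing graph is strongly connected. In that case, under Assumption 2.4, the optimal average costs also have the same limit.*

THEOREM 3.5. *Suppose that each agent may also broadcast a message at the times $d_r,2d_r,\dots$.*

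(a) *If $d_r/r^2\to0$, then for every information structure the optimal discounted cost converges to $V^c(q)$, even if each message is a single bit.*

(b) *If $\liminf d_r/r^2>0$, then in the setting of Theorem 3.3(b), with the same $h$, the limit inferior of the optimal cost exceeds $V^c(q)$, even if the messages are unrestricted.*

In the crisscross network, server 1 serves buffers 1 and 2, server 2 serves buffer 3, and the only internal route is from buffer 2 to buffer 3.

PROPOSITION 3.6. *For the crisscross network with local information, $p=0$ and $h=(\delta,\delta,1)$, we have $V^c(0)\le C\delta$ and $V(0)\ge c\sqrt\delta$ for all small $\delta$.*

The rest of this section concerns Theorem 3.1. The first lemma collects standard renewal estimates (compare Lemmas 3.3 and 3.5 of [7]).

LEMMA 3.7. *The sequence $(\hat E^r,\hat N^r)$ is tight with continuous limits, and under any policy $\mathbb E\|\hat X^r\|_t^2\le C(1+t^2)$. Suppose that $\bar T^r(t)\to x^*t$ u.o.c. in probability. Then, in the same sense,*
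$$\hat E^r_ie_i-B_i^r\to0,\qquad \hat N_j^r\circ\bar T_j^r-B_j^r\to0,\qquad \hat X^r-X^r\to0,$$
*and $r^{-2}$ times the number of events of source $\sigma$ by time $r^2t$ tends to $\lambda_\sigma t$.*

PROOF. The vector $r\hat N_j^r(t)$ differs from $\sum_{n\le S^r_j(r^2t)+1}\xi^r_j(n)$ by at most $C(1+v_j^r(S^r_j(r^2t)+1))$, and likewise for the arrivals. By uniform integrability, the largest of $O(r^2)$ service or interarrival times is $o(r)$ in probability. The limit statements follow from the functional central limit theorem and a random time change. The moment bound follows from Doob's inequality, Wald's identity and $\bar T_j^r(t)\le t$. □

Let $\mu_i=\sum_{j:i(j)=i}\beta_jx_j^*>0$, and define the $\mathbf J\times\mathbf I$ matrix $\Xi_{ji}=1_{\{i(j)=i\}}x_j^*/\mu_i$. For $z\ge0$ we have $\Xi z\in\mathcal K$. This vector slows the basic activities of each buffer in their nominal proportions. We have $H:=R\Xi=\mathrm{Id}-\Pi$, where $\Pi\ge0$ has column sums at most $1$.

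LEMMA 3.8. *The spectral radius of $\Pi$ is less than $1$, and*
$$|x|+|y|\le C|x+Ry|\qquad(x\ge0,\ y\in\mathcal K).\tag{3.1}$$
*The same inequality holds with $R^r$ in place of $R$.*

PROOF. If $y\in\mathcal K$ and $Ry=0$, then $x^*-\varepsilon y$ solves the system in Assumption 2.2 for small $\varepsilon>0$. Hence $y=0$. If $\Pi$ had spectral radius $1$, a Perron vector $z$ would give a nonzero $y=\Xi z$ of this kind. So $H^{-1}=\sum_n\Pi^n\ge0$.

Now let $x+Ry=0$ with $x\ge0$ and $y\in\mathcal K$. The first step gives $y+\Xi H^{-1}x=0$. Hence $A\Xi H^{-1}x=-Ay\le0$, which forces $x=0$ and then $y=0$. Compactness and homogeneity give (3.1), and the last statement follows from $R^r\to R$. □

Thus every team control for $x\ge0$ satisfies, for $s\le t$,
$$|x|+|Y(t)|\le C(|Q(t)|+|X(t)|),\qquad |Q(s)|\le C(|Q(t)|+|X(t)-X(s)|).\tag{3.2}$$
By (2.2), the same inequalities hold in the $r$th network.

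For a path $f$, put $\Psi_f(L)(t)=\sup_{s\le t}(\Pi L(s)-f(s))^+$. As in Harrison and Reiman [10], the iterates of $\Psi_f$ converge to its unique fixed point $\Lambda(f)$. This path is nondecreasing, and $\Gamma(f):=f+H\Lambda(f)\ge0$. Let $\Gamma_0$ be the same map with $\Pi=0$, that is, coordinatewise reflection.

LEMMA 3.9. (a) $\|\Lambda(f)-\Lambda(f')\|_t\le C\|f-f'\|_t$ *and* $|\Lambda(f)(t)|\le C\|f^-\|_t$.

(b) *Let $L$ be continuous and nondecreasing with $L(0)=0$. Suppose that $z=f+HL\ge0$ and $\int1_{\{z_i>\kappa\}}dL_i=0$ for all $i$. Then $\|L-\Lambda(f)\|_t\le C\kappa$.*

(c) $\Gamma(f+f')(t)\le f(t)+\Gamma_0(f')(t)+C\|f^-\|_t\,e$.

(d) *The components of $\Lambda(f)$ indexed by buffers in $\mathbb S(a)$ depend only on the same components of $f$.*

PROOF. If a finite vector $d\ge0$ satisfies $d\le\kappa e+\Pi d$, then $d\le\kappa H^{-1}e$. Applied to the vector of sup norms of a difference, this gives the first bound in (a). The second follows from $\Lambda(f^+)=0$. The same argument gives (b), since the hypotheses imply $\Psi_f(L)\le L\le\Psi_f(L)+\kappa e$.

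If $f_2-f_1$ is nonnegative and nondecreasing, then so is $\Lambda(f_1)-\Lambda(f_2)$, and $\Gamma(f_1)\le\Gamma(f_2)$. This comparison is due to Kella and Whitt [12]. It follows from the one-dimensional case by induction along the iterates. Hence $\Gamma(f+f')\le\Gamma(f+\Gamma_0(f'))$, and (a) gives (c).

Finally, $\Pi_{il}>0$ and $i\in\mathbb S(a)$ imply $l\in\mathbb S(a)$ by (2.1). This gives (d). □

Let $Z$ be $\mathcal K$-increasing, with each $Z_a$ adapted to $\{\mathcal F_t^a\}$. By (2.1) and Lemma 3.9(d),
$$Y^Z=Z+\Xi\Lambda(x+X+RZ)$$
is a team control, with state $\Gamma(x+X+RZ)$.

We call $Z=Z[B]$ *simple* if it has the following form. There are times $0=t_0<\dots<t_{N+1}$ such that $Z$ is continuous, starts at $0$, has slope $b_n$ on $(t_n,t_{n+1})$ and is constant after $t_{N+1}$. Here $b_0\in\mathcal K$ is a constant. For $n\ge1$, $b_{n,a}$ is a bounded continuous $\mathcal K_a$-valued function of the vectors $B_\sigma(t_m)$, $\sigma\in\mathbb S(a)$, $m\le n$.

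For a mesh $\Delta$, let $\langle f\rangle_n$ denote the average of $f$ over $[(n-1)\Delta,n\Delta]$.

LEMMA 3.10. *Let $Y_0=0,Y_1,Y_2,\dots$ be random vectors on a space carrying $B$. Suppose that for all $n\ge1$ and all $a$:*

(i) *$Y_n-Y_{n-1}\in\mathcal K$ and $Q_n:=q+\langle X\rangle_n+RY_n\ge0$;*

(ii) *the $\sigma$-field generated by $Y_{n,a}$ and $\mathcal F^a_{n\Delta}$ is independent of the $\sigma$-field generated by $(B_\sigma)_{\sigma\notin\mathbb S(a)}$ and the increments of $B$ after $n\Delta$.*

*Then*
$$\inf_{Z\text{ simple}}J(q,Y^Z)\le\sum_{n\ge1}\Delta e^{-\gamma n\Delta}\,\mathbb E\,\ell(Q_n,Y_n)+\varepsilon(\Delta),\tag{3.3}$$
*where $\varepsilon(\Delta)\to0$ as $\Delta\to0$ and $\varepsilon(\Delta)$ does not depend on $(Y_n)$. Consequently, the left side of (3.3) equals $V(q)$.*

PROOF. We may assume that the sum is finite. By (3.1), $\sum_ne^{-\gamma n\Delta}\mathbb E|Y_n|<\infty$. Replace $Y_n$ by $\mathbb E[Y_n\mid B]$. This preserves (i) and the sum, and by (ii) the new $Y_{n,a}$ is $\mathcal F^a_{n\Delta}$-measurable.

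Let $Z$ be the piecewise linear path with $Z(0)=0$ and $Z((n+1)\Delta)=Y_n$ for $n\ge0$. It is $\mathcal K$-increasing and each $Z_a$ is adapted. Put $Q_{-1}=Q_0=q$ and $Y_{-1}=0$. On $[n\Delta,(n+1)\Delta]$, the pair $(q+X+RZ,Z)$ is the linear interpolation between $(Q_{n-1},Y_{n-1})$ and $(Q_n,Y_n)$, up to an error in the first entry of at most
$$\omega_\Delta(t)=\sup\{|X(s)-X(s')|:s,s'\le t,\ |s-s'|\le3\Delta\}.$$
By Lemma 3.9(a), $|Y^Z(t)-Z(t)|\le C\omega_\Delta(t)$. The interpolation weight of $(Q_n,Y_n)$ has integral $\Delta$ and vanishes before time $n\Delta$. Hence $J(q,Y^Z)$ is at most the right side of (3.3), with
$$\varepsilon(\Delta)=C\Delta+C\,\mathbb E\int_0^\infty e^{-\gamma t}\omega_\Delta(t)\,dt .$$

The map $Z\mapsto J(q,Y^Z)$ is Lipschitz for the norm $\mathbb E\int e^{-\gamma t}\|Z\|_t\,dt$, and this norm is finite for our $Z$. So we may stop $Z$ at a large time. We may then approximate each slope in $L^1$ by a bounded continuous function of finitely many values of the Brownian motions on which it depends, and project that function onto $\mathcal K_a$. After refining the partition we have a simple control. This proves (3.3).

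For a team control $Y$, the vectors $Y_n=\langle Y\rangle_n$ satisfy (i) and (ii), and the sum in (3.3) is at most $J(q,Y)$. Letting $\Delta\to0$ gives the last statement. □

REMARK 3.11. The BCP of [7] allows any filtration for which $X$ is a Brownian motion. Conditioning on $X$ in the proof above shows that this does not lower the value. So $V^c$ is the value of that problem.

PROPOSITION 3.12. $\liminf_rV^r\ge V(q)$.

PROOF. Take admissible policies whose costs converge to a finite limit $J_\infty$ along a subsequence. By (3.2) and Lemma 3.7, $\mathbb E\|\hat Y^r\|_t$ is bounded in $r$ for each $t$. Hence $\bar T^r(t)\to x^*t$ u.o.c. in probability.

Fix $\Delta$. Along a further subsequence, $(B^r,(\langle\hat Y^r\rangle_n)_n)\Rightarrow(B,(Y_n)_n)$. By (2.2) and Lemma 3.7, condition (i) of Lemma 3.10 holds. By Fatou's lemma the sum in (3.3) is at most $J_\infty$.

To check (ii), fix $a$, $n$ and $\kappa>0$. Let $\mathcal H^r$ be generated by the seed and the following primitives of the sources $\sigma\in\mathbb S(a)$: those with index at most $\lambda_\sigma r^2(n\Delta+\kappa)$ if $\lambda_\sigma>0$, and all of them if $\lambda_\sigma=0$. Let $\Omega^r$ be the event that each $\sigma\in\mathbb S(a)$ with $\lambda_\sigma>0$ has had at most $\lambda_\sigma r^2(n\Delta+\kappa)-1$ events by time $r^2n\Delta$. By Lemma 3.7, $\mathbb P(\Omega^r)\to1$.

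By causality, $1_{\Omega^r}\langle\hat Y_a^r\rangle_n$ is $\mathcal H^r$-measurable. So are the $B^r_\sigma(t)$ with $\sigma\in\mathbb S(a)$ and $t\le n\Delta$. On the other hand, $\mathcal H^r$ is independent of the family formed by $(B_\sigma^r)_{\sigma\notin\mathbb S(a)}$ and the increments of $B^r$ after $n\Delta+\kappa$. Independence passes to the weak limit, and letting $\kappa\downarrow0$ gives (ii).

Lemma 3.10 now gives $V(q)\le J_\infty+\varepsilon(\Delta)$ for every $\Delta$. □

The next result is proved in Section 4. It does not require $\hat q^r$ to be bounded.

PROPOSITION 3.13. *Let $Z$ be simple. There are admissible policies such that, for any initial states,*
$$\|\hat Q^r-\hat q^r\|_t+\|\hat Y^r\|_t\le C(1+\|\hat X^r\|_t),\qquad t\ge0,\tag{3.4}$$
*where $C$ depends on $Z$ but not on the initial states. Moreover, with $f^r=\hat q^r+X^r+RZ[B^r]$,*
$$\hat Q^r-\Gamma(f^r)\to0,\qquad\hat Y^r-Z[B^r]-\Xi\Lambda(f^r)\to0\qquad\text{u.o.c. in probability.}\tag{3.5}$$

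PROOF OF THEOREM 3.1. Let $Z$ be simple. By (3.5) and the continuous mapping theorem, $(\hat Q^r,\hat Y^r)$ converges in law to $(\Gamma(q+X+RZ),Y^Z)$. By (3.4) and Lemma 3.7, $\ell(\hat Q^r,\hat Y^r)$ is bounded in $L^2(e^{-\gamma t}dt\otimes\mathbb P)$. So the costs converge to $J(q,Y^Z)$. Lemma 3.10 gives $\limsup V^r\le V(q)$, and Proposition 3.12 completes the proof. □

**4. Proof of Proposition 3.13.**

*Parameters.* Let $\omega_r$ be the largest oscillation of $(\hat E^r,\hat N^r)$ on a subinterval of $[0,t_{N+1}]$ of length $1/r$. It depends only on the primitives, and it tends to $0$ in probability by Lemma 3.7. Choose $\varepsilon_r\to0$ with $\varepsilon_r\ge1/r$ and $\omega_r/\varepsilon_r\to0$ in probability. Put
$$\tau_r=r\varepsilon_r,\qquad M_r=\lceil\varepsilon_r^{-1/2}\rceil,\qquad m_r=r\varepsilon_r^{1/4}.$$
These are the length of a time slot, the number of bits per transmitted number, and a safety stock. Note that $M_r\tau_r=o(m_r)$, $m_r=o(r)$ and $m_r\to\infty$.

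*Reports.* At time $r^2t_n$, $1\le n\le N$, each agent $a'$ forms a report consisting of
$$\hat Q_i^r(t_n)-\hat q_i^r\quad(i\in O_{a'}),\qquad \hat N_j^r(\bar T_j^r(t_n)),\quad \hat Y_j^r(t_n)\quad(j\in\mathbb J_{a'}).$$
All of these are known to $a'$. Each real number is encoded by $M_r$ bits, so that the rounding error tends to $0$ uniformly on bounded sets.

*Signalling.* For each edge $a'\to a$ with $a'\ne a$, fix $j\in\mathbb J_{a'}$ and $i\in O_a$ with $R_{ij}\ne0$. One bit is sent along the edge in a slot of length $\tau_r$ as follows. All servers idle, except that, if the bit is $1$, agent $a'$ runs $j$ at rate $1$ whenever $Q^r_{i(j)}\ge\mathbf J$. Agent $a$ reads $1$ if the change in $Q_i^r$ over the slot differs from $\alpha_i^r\tau_r$ by more than $|R_{ij}|\tau_r/2$. Otherwise it reads $0$.

A *signalling period* starts at each time $r^2t_n$, $1\le n\le N$. It consists of at most $CM_r$ slots, in an order fixed in advance. In these slots the report of $a'$ is relayed along a fixed path to each $a$ with $a'\rightsquigarrow a$.

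*Service.* From the reports it has decoded, agent $a$ estimates $B^r_\sigma(t_n)$ for each $\sigma\in\mathbb S(a)$. For an activity $j$, it uses the reported value of $\hat N_j^r(\bar T_j^r(t_n))$. For a buffer $i$, it solves the $i$th row of (2.2) for $\hat E_i^r(t_n)$ and multiplies by $e_i$. This is possible because, by (2.1), every activity in that row belongs to $\mathbb S(a)$.

Substituting its estimates into the function $b_{n,a}$, the agent obtains $b^r_{n,a}\in\mathcal K_a$. Put $b^r_0=b_0$. Let $b^r(t)=b_n^r$ on $[t_n,t_{n+1})$, and $b^r(t)=0$ for $t\ge t_{N+1}$. Outside the signalling periods the policy is
$$\dot T_j^r(r^2t)=\Big(x_j^*-\frac{b_j^r(t)}r\Big)1_{\{Q^r_{i(j)}(r^2t)\ge m_r\}}.$$

*Step 1: admissibility.* Each agent uses only its own observations. Whatever is decoded, $b^r$ is bounded and lies in $\mathcal K$. So the rates are nonnegative and sum to at most $1$ at each server. An activity works only while its buffer holds at least $\mathbf J$ jobs. Hence it always has a job that no other activity has begun, and $Q^r\ge0$.

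*Step 2: a pathwise estimate.* Let $\mathcal T$ be the union of the signalling periods, in rescaled time. Put
$$Z^r(t)=\int_0^tb^r\,ds,\qquad L_i^r(t)=r\mu_i\int_{[0,t]\setminus\mathcal T}1_{\{Q_i^r(r^2s)<m_r\}}\,ds.$$
Off $\mathcal T$, the derivative of $\hat Y_j^r-Z_j^r-(\Xi L^r)_j$ is $-b_j^r1_{\{Q^r_{i(j)}<m_r\}}$. On $\mathcal T$, which has length at most $CM_r\tau_r/r^2$, the derivative is $O(r)$. Hence
$$\|\hat Y^r-Z^r-\Xi L^r\|_t\le C(m_r+|L^r(t)|)/r.\tag{4.1}$$
Since $R^r-R=O(1/r)$, (2.2) shows that $\hat Q^r$ equals $\hat q^r+\hat X^r+RZ^r+HL^r$ up to an error with the same bound. Also, $L_i^r$ increases only when $\hat Q^r_i<m_r/r$. Lemma 3.9(a) and (b) give
$$\|L^r-\Lambda(\hat q^r+\hat X^r+RZ^r)\|_t\le C(m_r+|L^r(t)|)/r.\tag{4.2}$$

Because $\hat q^r\ge0$ and $Z^r$ is bounded, the $\Lambda$ term is at most $C(1+\|\hat X^r\|_t)$. Absorbing the term $C|L^r(t)|/r$, we obtain
$$|L^r(t)|\le C(1+\|\hat X^r\|_t).\tag{4.3}$$
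This proves (3.4), whether or not the bits are decoded correctly. In particular $\bar T^r(t)\to x^*t$ u.o.c. in probability, and the reports are tight.

*Step 3: decoding.* Let $c_1$ be a quarter of the smallest nonzero $|R_{ij}|$. Let $\Omega^r$ be the event that $\omega_r\le c_1\varepsilon_r$ and that every queue is at least $m_r$ at some time before $r^2t_1$. If queue $i$ stays below $m_r$ until then, $L_i^r(t_1)=r\mu_it_1$. So (4.3) gives $\mathbb P(\Omega^r)\to1$.

Suppose that $\Omega^r$ occurs. Consider the first $u$ time units of a slot, and let $u'$ be the time spent in them on the signalling activity $j$. The change in $Q^r$ over this interval is
$$\alpha^ru-R_j^ru'+\text{error},\qquad|\text{error}|\le r\omega_r\le c_1\tau_r.\tag{4.4}$$
Hence no queue falls by more than $C\tau_r$ in one slot. Outside the slots, a queue falls only from a level of at least $m_r$, and by at most $\mathbf J$ at a time. Throughout all the slots, every queue is therefore at least
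$$m_r-\mathbf J-CM_r\tau_r\ge\mathbf J .$$
So at the end of a slot, $u'=\tau_r$ if the bit is $1$ and $u'=0$ otherwise. By (4.4), every bit is read correctly.

*Step 4: conclusion.* By Steps 2 and 3 and Lemma 3.7, each estimate differs from the corresponding $B_\sigma^r(t_n)$ by a quantity that tends to $0$ in probability. The functions $b_{n,a}$ are continuous and their arguments are tight. Hence $Z^r-Z[B^r]\to0$ uniformly in probability. Now (3.5) follows from (4.1)–(4.3), Lemma 3.7 and Lemma 3.9(a). □

**5. Long-run average cost.** In this section Assumption 2.4 holds and $p=0$. We write $V_\gamma$ for $V$. The idea is to repeat a good control on $[0,T]$ periodically. No agent can tell whether the whole network is nearly empty at the end of a period, so we need a control that leaves little behind in mean square.

LEMMA 5.1. *The limit $g=\lim G(T)/T$ exists and is finite. For every $\varepsilon>0$ and all large $T$, there is a simple control $Z$ with $t_{N+1}=T$ such that $f=X+RZ$ satisfies*
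$$\mathbb E\int_0^Th\cdot f\,dt\le(g+\varepsilon)T,\qquad\mathbb E\|f^-\|_T^2\le\varepsilon^2,\qquad\mathbb E|f(T)|^2\le\varepsilon T.\tag{5.1}$$

PROOF. Any state $x\ge0$ can be reached from $0$ by the initial jump $\Xi H^{-1}x\in\mathcal K$. Given $\mathcal F_s$, a team control continues as a team control. Therefore every team control satisfies
$$\mathbb E\Big[\int_s^{s+t}h\cdot Q\,du\ \Big|\ \mathcal F_s\Big]\ge G(t).\tag{5.2}$$
So $G$ is superadditive. For $Z(t)=b^0t$, Lemma 3.9(c) bounds the state of $Y^Z$ by the coordinatewise reflection of a Brownian motion with negative drift. Hence $G(T)\le CT$. It follows that $g=\sup_TG(T)/T$ is the finite limit, and that $\sup_{t\le T}(gt-G(t))=o(T)$.

*A truncated moment.* Take a team control $Y$ from $0$ with $\mathbb E\int_0^{2T}h\cdot Q\,dt\le2gT+1$. By (5.2), its cost on $[0,T]$ is at most $gT+o(T)$. Put $W=|Q(T)|$ and $u=c_2(W\wedge T)$, with $c_2\in(0,1)$ small. By (3.2),
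$$\mathbb E[|Q(T+t)|\mid\mathcal F_T]\ge cW-C(1+t).$$
So, given $\mathcal F_T$, the expected cost on $[T,T+u]$ is at least $u(cW-C)$. By (5.2), that on $[T+u,2T]$ is at least $g(T-u)-o(T)$. The expected cost on $[0,T]$ is at least $gT-o(T)$. Adding the three gives $\mathbb E[u(cW-C)]\le o(T)$, and hence
$$\mathbb E[W(W\wedge T)]=o(T).\tag{5.3}$$

*Removing rare large states.* Let $\mathcal B=\{W>T\}\cup\{\|X\|_T>(1+|\theta|)T\}$. By (5.3) and the Gaussian tail bound, $\mathbb P(\mathcal B)=o(1/T)$. By (3.2), there is a constant $M$ such that $\|Y\|_T<MT$ off $\mathcal B$.

Let each agent freeze $Y_a$ at its left limit from the first time that $|Y_a|>MT$. Call the resulting process $Z'$, and let $Q'$ be the state of the team control $Y^{Z'}$. Off $\mathcal B$ we have $Q'=Q$ on $[0,T]$. Everywhere,
$$\|Q'\|_T+\|Y^{Z'}\|_T\le C(T+\|X\|_T).$$
So $\mathcal B$ contributes at most $CT^2\mathbb P(\mathcal B)+o(1)=o(T)$ to both the cost on $[0,T]$ and the second moment of $Q'(T)$. With (5.3), this gives
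$$\mathbb E\int_0^Th\cdot Q'\,dt\le gT+o(T),\qquad\mathbb E|Q'(T)|^2=o(T).$$

*Simplification.* Fix a large $T$, and let $\Delta\to0$ with $T/\Delta$ an integer. Form $Z$ from the averages $\langle Y^{Z'}\rangle_n$ as in the proof of Lemma 3.10. Then $f=X+RZ$ satisfies $\|f^-\|_T\le\omega_\Delta(T)$ and
$$\int_0^Th\cdot f\,dt\le\int_0^Th\cdot Q'\,dt+CT\omega_\Delta(T).$$
The second inequality in (3.2) gives $|f(T)|\le C(|Q'(T)|+\omega_\Delta(T))$. So (5.1) holds strictly for small $\Delta$. It is preserved when we approximate the slopes in $L^2$ by those of a simple control. □

*Restarted networks.* Condition on the seed and on all events up to a fixed time. This determines the completed primitives, and says of each current interarrival or service time only that it exceeds its age. The network thus continues as one of the same kind, except that its first interarrival and service times are independent residual times. The policy continues as an admissible policy for the same information structure.

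By Assumption 2.4(ii), the residual times have uniformly bounded fourth moments. Hence Lemma 3.7 holds along any sequence of restarted networks. Burkholder's inequality also bounds the fourth moments of $\|\hat X^r\|_T$ and $\|X^r\|_T$ uniformly. The proofs of Propositions 3.12 and 3.13 apply to any such sequence. Since $\omega_r\to0$ along every sequence, one choice of $\varepsilon_r$ serves for all restarts.

PROOF OF THEOREM 3.2. *Lower bound.* Let $V^r_*$ be the infimum of the discounted cost over all restarted networks, initial states and admissible policies. Along a sequence of rescaled initial states converging to $x$, Proposition 3.12 bounds the limiting cost below by $V_\gamma(x)\ge V_\gamma(0)$. Along a sequence tending to infinity, the cost tends to infinity by (3.2). Hence $\liminf V_*^r\ge V_\gamma(0)$.

For any admissible policy, put $k(s)=\mathbb E\,h\cdot\hat Q^r(s)$. Restarting at time $t$ gives $\int_t^\infty e^{-\gamma(s-t)}k(s)\,ds\ge V^r_*$. Integrate over $t\in[0,T]$ to obtain
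$$\gamma TV_*^r\le\int_0^\infty e^{-\gamma(s-T)^+}k(s)\,ds=\gamma\int_T^\infty e^{-\gamma(t-T)}\int_0^tk(s)\,ds\,dt.$$
Dividing by $T$ and letting $T\to\infty$ shows that $g^r\ge\gamma V_*^r$. Thus
$$\liminf_rg^r\ge\gamma V_\gamma(0)\ge\gamma^2\int_0^\infty e^{-\gamma t}G(t)\,dt,$$
and the right side tends to $g$ as $\gamma\to0$.

*Upper bound.* Fix $\kappa>0$ with $\theta+Rb^0\le-2\kappa e$. Let $\eta\in(0,1)$, $\varepsilon=\eta^2$ and $\delta=\eta\kappa$. Take $T\ge1/\varepsilon$ large and $Z$ as in Lemma 5.1. The constants $C$ below do not depend on $\eta$ or $T$. On each rescaled time block $[nT,(n+1)T]$, start afresh the policy of Proposition 3.13 for the simple control
$$(1-\eta)Z(t)+\eta b^0(t\wedge T).$$

Condition on the past at the start of a block, and let $x$ be the rescaled state at that time. Within the block, the path $f^r$ in (3.5) is
$$(1-\eta)(X^r+RZ[B^r])+(x-\delta te)+\eta(X^r+Rb^0t+\kappa te).$$
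Apply Lemma 3.9(c), with the first summand as $f$, and use the subadditivity of $\Gamma_0$. We obtain
$$\hat Q^r(nT+t)\le(x-\delta te)^++F^r(t),\qquad0\le t\le T,\tag{5.4}$$
where $F^r\ge0$ includes the error in (3.5). Along any sequence of restarts and states $x$, $F^r$ converges in law to
$$(1-\eta)f^++C\|f^-\|_T\,e+\eta\,\Gamma_0(X+Rb^0t+\kappa te),\qquad f=X+RZ.$$
By (3.4), $\|F^r\|_T$ is bounded in $L^4$. The last term of the limit has second moment bounded in time, since the drift is negative. So (5.1) gives, for large $r$ and uniformly in the past,
$$\mathbb E\int_0^Th\cdot F^r\,dt\le(g+C\eta)T,\qquad\mathbb E|F^r(T)|^2\le C\varepsilon T.\tag{5.5}$$

It remains to bound the cost of the first term in (5.4). Fix a buffer $i$, and put
$$x_n=\hat Q_i^r(nT),\qquad y_n=(x_n-\delta T)^+,\qquad D_n=\int_0^T(x_n-\delta t)^+dt .$$
Then $2\delta D_n=x_n^2-y_n^2$ and $D_n\ge Ty_n$. If $T$ is so large that $2\sqrt{C\varepsilon T}\le\delta T$, then (5.4) and (5.5) give
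$$\mathbb E\,x_{n+1}^2\le\mathbb E\big[y_n^2+2y_n\sqrt{C\varepsilon T}\big]+C\varepsilon T\le\mathbb E\,x_n^2-\delta\,\mathbb E D_n+C\varepsilon T.$$
Summing over $n$, the long-run average of $\mathbb ED_n/T$ is at most $C\varepsilon/\delta\le C\eta$. Together with (5.5), this yields $\limsup_rg^r\le g+C\eta$. Let $\eta\to0$. □

**6. The price of decentralization.**

PROOF OF THEOREM 3.3(a). Under the hypothesis, an activity touches only buffers that are served within the strongly connected component of its agent. So $R$ and $K$ are block diagonal, with one block for each component, and the cost is a sum over blocks. The part of $X$ in a block depends only on the sources of that block, and these are upstream of each of its agents.

Given a centralized control and a block, fix the paths of all Brownian motions outside the block. For almost every choice we obtain a control for that block, adapted to its own noise. By Fubini's theorem, nothing is lost by using such a control in each block, and together these form a team control. □

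Now assume the hypothesis of Theorem 3.3(b). Let $\mathbb I_1,\mathbb J_1$ be the buffers and activities in $\mathbb S(a)$, and $\mathbb I_2,\mathbb J_2$ the remaining ones. By (2.1), activities in $\mathbb J_2$ touch only buffers in $\mathbb I_2$, and buffers in $\mathbb I_2$ are served only by activities in $\mathbb J_2$. Some basic $j_0\in\mathbb J_1$ touches a buffer in $\mathbb I_2$. Let $p=0$, and let $h_i=\delta$ on $\mathbb I_1$ and $h_i=1$ on $\mathbb I_2$.

LEMMA 6.1. *There is $\delta_0>0$ with the following property. For all $\delta<\delta_0$, $x\ge0$ and $d\in(0,1]$, there is $\eta_0>0$ such that $J(x,Y)\ge V^c(x)+\eta_0$ for every centralized control $Y$ whose components in $\mathbb J_1$ are $\{\mathcal F_t^a\}$-adapted on $[0,d]$.*

The proof conditions on a run of bad luck downstream. A nearly optimal centralized control must respond by holding jobs in the cheap upstream buffers, and the controls in the lemma cannot do so.

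PROOF. Constants $C,c$ below do not depend on $\delta\le1$, $x$ or $d$.

*Step 1: a direction of noise.* Let $i_0=i(j_0)$. Let $y^0$ agree with $\Xi H^{-1}e_{i_0}$ on $\mathbb J_1$ and vanish on $\mathbb J_2$. Then $y^0\in\mathcal K$, $y^0_{j_0}>0$ and
$$Ry^0=e_{i_0}-\nu,$$
where $\nu\ge0$ is nonzero and supported on $\mathbb I_2$.

The covariance of $\sum_{j\in\mathbb J_2}B_j(1)$ dominates a positive multiple of $\sum R_jR_j^{\top}$, summed over basic $j\in\mathbb J_2$. These columns span $\mathbb R^{\mathbb I_2}$, because their span contains the columns of $H$ indexed by $\mathbb I_2$. So some linear functional $w$ of $\sum_{j\in\mathbb J_2}B_j$ is a standard Brownian motion for which
$$X=c_3\nu w+X',\qquad c_3>0,\qquad X'\text{ independent of }w.$$
The process $w$ is also independent of $\mathcal F_\infty^a$.

*Step 2: the centralized value.* Definition 2.5 makes sense for all $x\in\mathbb R^{\mathbf I}$, and $V^c$ is finite and convex there. Initial jumps are free, and extra jobs do not affect feasibility. Hence
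$$V^c(x+Ry)\ge V^c(x)\quad(y\in\mathcal K),\qquad V^c(x+te_i)\le V^c(x)+th_i/\gamma\quad(t\ge0).$$
Applying the first inequality at the point $x-Ry$, we see that every subgradient $\rho$ at $x$ satisfies $\rho\cdot Ry\ge0$ for $y\in\mathcal K$: indeed $V^c(x)\ge V^c(x-Ry)\ge V^c(x)-\rho\cdot Ry$. Taking $y=\Xi H^{-1}e_i$ and $y=y^0$, and using the second inequality, we get
$$0\le\rho\le h/\gamma,\qquad\rho\cdot\nu\le\rho_{i_0}\le\delta/\gamma.\tag{6.1}$$

Let $Y$ be as in the lemma, with $J(x,Y)\le V^c(x)+\eta$ and $\eta\le1$. Put $\varepsilon=d/N$, $t_n=n\varepsilon$, $Q_n=Q(t_n)$ and
$$m_n=e^{-\gamma t_n}V^c(Q_n)+\int_0^{t_n}e^{-\gamma t}h\cdot Q\,dt.$$
By dynamic programming, $(m_n)$ is a submartingale with $V^c(x)\le m_0\le\mathbb E\,m_N\le V^c(x)+\eta$. The upper bound follows by conditioning at time $d$. For the submartingale property, continue $Y$ by a nearly optimal control for a point of a fine lattice just below the current state, and use (6.1). Thus the variables $\varrho_n=\mathbb E[m_{n+1}-m_n\mid\mathcal F_{t_n}]$ are nonnegative, and $\sum_n\mathbb E\varrho_n\le\eta$.

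Let $\rho_n$ be a measurably chosen subgradient at $Q_n$, write $\Delta_nX=X(t_{n+1})-X(t_n)$, and put
$$U_n=e^{-\gamma t_{n+1}}\big[V^c(Q_{n+1})-V^c(Q_n)-\rho_n\cdot\Delta_nX\big]+\int_{t_n}^{t_{n+1}}e^{-\gamma t}h\cdot Q\,dt .$$
The bracket is nonnegative, since $V^c(Q_{n+1})\ge V^c(Q_n+\Delta_nX)$. Moreover,
$$m_{n+1}-m_n=U_n+e^{-\gamma t_{n+1}}\rho_n\cdot\Delta_nX-(e^{-\gamma t_n}-e^{-\gamma t_{n+1}})V^c(Q_n).\tag{6.2}$$
Taking conditional expectations gives
$$\mathbb E[U_n\mid\mathcal F_{t_n}]\le\varrho_n+C\varepsilon(1+m_n).\tag{6.3}$$

*Step 3: an upper bound after conditioning.* Let $\mathbb P'$ be $\mathbb P$ conditioned on $\Delta_nw>0$ for all $n<N$. Its density is at most $2^N$, and its conditional density over one step is at most $2$. Since $U_n\ge0$, (6.3) gives
$$\mathbb E'U_n\le2^{N+1}\mathbb E\varrho_n+C\varepsilon(1+\mathbb E'm_n).\tag{6.4}$$
By (6.1), $\mathbb E'[\rho_n\cdot\Delta_nX\mid\mathcal F_{t_n}]\le C\varepsilon+C\delta\sqrt\varepsilon$. So (6.2), (6.4) and Gronwall's inequality give
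$$\max_n\mathbb E'm_n\le C\big(1+V^c(x)+2^N\eta+\delta d/\sqrt\varepsilon\big).$$
Insert this in (6.4) and sum over $n$. Since $U_n$ dominates the running cost of step $n$,
$$\mathbb E'\int_0^dh\cdot Q\,dt\le C\big(1+V^c(x)+2^N\eta+\delta d^2/\sqrt\varepsilon\big).\tag{6.5}$$

*Step 4: a lower bound after conditioning.* Write $Y=Y^1+Y^2$, with $Y^k$ supported on $\mathbb J_k$. Then $Y^2(t)\in\mathcal K$, and $c_3\nu w+RY^2$ is supported on $\mathbb I_2$. There it equals $Q-x-X'-RY^1$. Applying (3.1) when $w(t)>0$, we obtain
$$w(t)\le C\big(h\cdot Q(t)+|x|+|X'(t)|+|Y^1(t)|\big).$$
For $t\le d$, each of $X'(t)$ and $Y^1(t)$ is independent of $w$, so conditioning does not change its law. By (3.2) and the bound on $J(x,Y)$, their means are bounded by a constant $C_{\delta,x}$. On the other hand, $\mathbb E'w(t)=t\sqrt{2/(\pi\varepsilon)}$. Hence
$$\mathbb E'\int_0^dh\cdot Q\,dt\ge c\,d^2/\sqrt\varepsilon-C_{\delta,x}.\tag{6.6}$$

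Choose $\delta_0$ so that $C\delta_0\le c/2$, with the constants of (6.5) and (6.6). For $\delta<\delta_0$, fix $N$ so large that these two inequalities force $2^N\eta\ge1$. The lemma follows with $\eta_0=2^{-N}$. □

Every team control satisfies the hypothesis of Lemma 6.1, so Theorem 3.3(b) is proved.

PROOF OF THEOREM 3.5. (a) A policy with broadcasts is a centralized policy, so the lower bound follows from Proposition 3.12. For the upper bound, take a simple control for the centralized structure. Use the policy of Section 4 with no slots, with $m_r=\sqrt r$, and with $M_r\to\infty$ so slowly that $M_rd_r=o(r^2)$. The reports are broadcast one bit at a time, and the agents use $b^r=0$ until the broadcast ends. This changes $Z^r$ by $O(M_rd_r/r^2)=o(1)$. Steps 1, 2 and 4 apply as before, and Step 3 is not needed.

(b) Fix $d\in(0,1]$ with $d<\liminf d_r/r^2$. For large $r$, no message is sent up to time $dr^2$. In the proof of Proposition 3.12, condition (ii) of Lemma 3.10 therefore holds as stated when $n\Delta\le d$. When $n\Delta>d$, it holds with every $\mathbb S(a)$ replaced by $\mathbb S$. The controls $Y^Z$ constructed in the proof of Lemma 3.10 then satisfy the hypothesis of Lemma 6.1. So the limit inferior of the costs is at least $V^c(q)+\eta_0$. □

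PROOF OF PROPOSITION 3.6. Number the activities by their buffers. Then
$$Q_1=X_1+\beta_1Y_1,\qquad Q_2=X_2+\beta_2Y_2,\qquad Q_3=X_3-\beta_2Y_2+\beta_3Y_3,$$
where $Y_1+Y_2$ and $Y_3$ must be nonnegative and nondecreasing. A centralized controller can take
$$\beta_3Y_3(t)=\|X_2+X_3\|_t,\qquad\beta_2Y_2=X_3+\beta_3Y_3,\qquad(Y_1+Y_2)(t)=\|X_1/\beta_1-Y_2\|_t .$$
Then $Q_3\equiv0$, $Q\ge0$ and $|Q(t)|\le C\|X\|_t$. So $V^c(0)\le C\delta$.

Now let $Y$ be a team control with cost $J$. The increment of $Q_3-\beta_3Y_3$ over $[t,t+\delta]$ is the sum of two independent terms. One is the service noise of activity 3, a centered Gaussian variable with variance proportional to $\delta$. The other is determined by the information of server 1. Therefore
$$\mathbb E\big[Q_3(t)+Q_3(t+\delta)+\beta_3(Y_3(t+\delta)-Y_3(t))\big]\ge c\sqrt\delta.$$
Integrate over $t\in[0,1]$ to get $CJ+C\delta\,\mathbb EY_3(2)\ge c\sqrt\delta$. By (3.2), $\mathbb EY_3(2)\le C(1+J/\delta)$. Hence $J\ge c\sqrt\delta$ for small $\delta$. □
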